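# The sharp parameter range of the spectral localizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loring and Schulz-Baldes showed that an index pairing is the half-signature of a finite matrix, the spectral localizer, if the tuning parameter $\kappa$ is small and the truncation radius $\rho$ is large. Let $g$ be the spectral gap and $M$ the norm of the commutator with the Dirac operator. We prove the formula whenever $\kappa<2g^2/M$ and $\rho\ge\sqrt{M/(2\kappa)}+9M/g$. The bound on $\kappa$ and the term $\sqrt{M/(2\kappa)}$ are optimal, including their constants, and $9$ cannot be replaced by a number below $1/8$. In particular the operator norm drops out, and the required radius is linear rather than quadratic in $1/g$. Odd and even pairings are both covered.

## 1. Introduction

Let $D$ be a self-adjoint operator with compact resolvent. Let $A$ be a bounded invertible operator that preserves $\operatorname{dom}D$ and has bounded commutator with $D$. Put
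$$g=\|A^{-1}\|^{-1},\qquad M=\|[D,A]\|,\qquad \Pi=1_{[0,\infty)}(D).$$
Let $D_\rho$ and $A_\rho$ be the compressions to $\operatorname{Ran}1_{[-\rho,\rho]}(D)$. The spectral localizer is
$$L_{\kappa,\rho}=\begin{pmatrix}\kappa D_\rho&A_\rho\\A_\rho^*&-\kappa D_\rho\end{pmatrix}.$$
We ask for which $\kappa,\rho>0$ the following holds:
$$L_{\kappa,\rho}\text{ is invertible and }\ \tfrac12\operatorname{Sig}L_{\kappa,\rho}=\operatorname{Ind}(\Pi A\Pi+1-\Pi).\tag{$*$}$$

### Known results

Loring and Schulz-Baldes [LS1, Theorem 1] proved $(*)$ on odd-dimensional lattices for
$$\kappa\le\frac{g^3}{18\|A\|M},\qquad \rho\ge\frac{2g}{\kappa}.$$
The later improvements are as follows. For even pairings, $A$ stands for the Hamiltonian.

* The constant $18$ was lowered to $12$, and the theorem was extended to general odd and even spectral triples. See [LS2, LS3], [DSW, Chapter 10] and [vdD].
* Cerjan and Schulz-Baldes [CS] obtained the range $2g/\rho<\kappa<g^3/\big((4.56\|A\|+g)M\big)$. They also showed that a local gap and relative norm bounds suffice for invertibility.
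* Kaad [K] requires $C_{\kappa,\rho}<\min\{g^2,\kappa^2\rho^2/4\}$ in the even case, where $C_{\kappa,\rho}$ is $\kappa M$ plus a cutoff error of order $\|A\|M/\rho$. This allows every $\kappa<g^2/M$ when $\rho$ is large. The same bound on $\kappa$ is used for the untruncated localizer in [vdD].

Each of these finite-volume criteria requires $\kappa<g^2/M$ and a radius at least of order $\|A\|M/g^2$. Other proofs are given in [LM, BSW]. Unbounded Hamiltonians, which are not considered here, are the subject of [SB].

### New results

Throughout, put
$$r=\sqrt{\frac{M}{2\kappa}},\qquad \gamma=g-\frac{\kappa M}{2g}.$$

**Theorem 1.** *Statement $(*)$ holds whenever*
$$0<\kappa<\frac{2g^2}{M}\qquad\text{and}\qquad\rho\ge\sqrt{\frac M{2\kappa}}+\frac{9M}g .$$
*The condition on $\rho$ can be weakened to*
$$\rho\ge\min\{\,r+3M/\gamma,\ 15r\,\}.\tag{1}$$

In this theorem $g$ may be replaced by any positive lower bound and $M$ by any positive upper bound. Taking $\kappa=g^2/(2M)$ in (1) shows that
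$$\rho\ge 5M/g$$
always suffices. The criterion of [LS1] needs $\rho\ge36\|A\|M/g^2$, and the one quoted from [CS] needs $\rho>(9.12\|A\|+2g)M/g^2$.

**Theorem 2 (optimality).** *Let $g,M,\kappa,\rho>0$ satisfy at least one of*
$$\kappa\ge\frac{2g^2}M,\qquad \rho<\frac Mg,\qquad \rho<\sqrt{\frac M{2\kappa}}+\frac M{8g}.$$
*Then $(*)$ fails for some pair $(D,A)$ with these values of $g$ and $M$, where $D$ is a positive multiple of the position operator on $\ell^2(\mathbb Z)$.*

The multiple can be absorbed into $\kappa$, $\rho$ and $M$, so the counterexamples lie in the setting of [LS1].

Let $\rho_*(\kappa)$ be the infimum of the radii beyond which $(*)$ holds for all pairs with given $g$ and $M$. The two theorems show that $\rho_*(\kappa)=\infty$ for $\kappa\ge2g^2/M$, while
$$\sqrt{\frac M{2\kappa}}+\frac18\,\frac Mg\ \le\ \rho_*(\kappa)\ \le\ \sqrt{\frac M{2\kappa}}+9\,\frac Mg\qquad\text{for }0<\kappa<\frac{2g^2}M .$$
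We do not determine the exact coefficient of $M/g$. The threshold $2g^2/M$ agrees with the value $1/(j+1)$ observed numerically by Verhoeven [V] for the spin-$j$ representation of $SU(2)$, where $g=1$ and $M=2(j+1)$.

For even pairings, let $D=\begin{pmatrix}0&D_0^*\\D_0&0\end{pmatrix}$ be self-adjoint with compact resolvent, and let $D_0=V|D_0|$ be the polar decomposition. Let $h=h_+\oplus h_-$ be bounded and self-adjoint and preserve $\operatorname{dom}D$. Assume $|h|\ge g$ and $\|[D,h]\|\le M$, and put $p_\pm=1_{(0,\infty)}(h_\pm)$.

**Theorem 1′.** *If $0<\kappa<2g^2/M$ and (1) holds, then the compression $L^{\rm ev}_{\kappa,\rho}$ of $\kappa D+(h_+\oplus-h_-)$ to $\operatorname{Ran}1_{[-\rho,\rho]}(D)$ is invertible, and*
$$\tfrac12\operatorname{Sig}L^{\rm ev}_{\kappa,\rho}+\tfrac12\operatorname{Ind}D_0=\operatorname{Ind}(p_-Vp_+:\operatorname{Ran}p_+\to\operatorname{Ran}p_-).$$

The correction $\frac12\operatorname{Ind}D_0$ is known from [K, vdD]. The parameter range is new. Theorem 3 below adds a quantitative gap estimate under local hypotheses.

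The usual approach bounds $L_{\kappa,\rho}^2$ from below. We study a putative null vector instead. A virial identity shows that its root mean square radius is at most $r$. The gap, on the other hand, forces it towards the boundary of the truncation.

## 2. A common setting

Let $\mathcal D$ be self-adjoint with compact resolvent. Let $H$ be bounded and self-adjoint and preserve $\operatorname{dom}\mathcal D$, and suppose that
$$C=\mathcal DH+H\mathcal D$$
extends to a bounded operator. Put $L=\kappa\mathcal D+H$ and $P_\rho=1_{[-\rho,\rho]}(\mathcal D)$.

The odd case is $\mathcal D=D\oplus(-D)$ and $H=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}$. The even case is $\mathcal D=D$ and $H=h_+\oplus(-h_-)$. In both,
$$|H|\ge g,\qquad\|C\|\le M.\tag{2}$$

A *window* is a finite-rank orthogonal projection $P$ whose range is spanned by eigenvectors of $\mathcal D$. Write $L_P$ and $\mathcal D_P$ for the compressions to $\operatorname{Ran}P$, and $n_+$ for the number of positive eigenvalues. The spectral localizer is $L_{P_\rho}$.

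**Theorem 3.** *Let $g,M,\kappa>0$ and $0\le\mu<\gamma$. Put*
$$r_\mu=\frac{\mu+\sqrt{\mu^2+2\kappa M}}{2\kappa},\qquad\text{and let}\qquad\rho\ge r_\mu+\frac{3M}{\gamma-\mu}.$$
*Instead of (2), assume only that*
$$\|H\xi\|\ge g\|\xi\|\quad(\xi\in\operatorname{Ran}P_\rho),\qquad \|C\xi\|\le M\max\{\|\xi\|,\|\mathcal D\xi\|/r_\mu\}\quad(\xi\in\operatorname{dom}\mathcal D).\tag{3}$$
*Then for every window $P\ge P_\rho$ the matrix $L_P$ has no eigenvalue in $[-\mu,\mu]$, and $n_+(L_P)-n_+(\mathcal D_P)$ does not depend on $P$.*

For example, under (2) the choice $\kappa=g^2/(4M)$, $\rho\ge11M/g$ gives a gap larger than $g/2$. Under the hypotheses of [LS1] one may take $\mu=g/\sqrt2$, which recovers the gap estimate stated there.

*Remark.* The idea of using local hypotheses is from [CS]. With $g$ the local gap, $c\ge0$ and $Z=(i+c\kappa\mathcal D/g)^{-1}$, the weakest form of their criterion is
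$$\frac{2g}\rho<\kappa<\frac{g^3}{(1+c^2)(4.56\|HZ\|+g)\|CZ\|}.$$
This implies our hypotheses with $\mu=0$, provided $\mathcal D$ has an eigenvalue in $[-2g/\kappa,2g/\kappa]$. Indeed, then $\|HZ\|\ge g/(2\sqrt{1+c^2})$, so $\sqrt{1+c^2}\,\|CZ\|\le M:=g^2/(3\kappa)$. For this $M$ we have $r<g/\kappa$, which gives (3), and $r+3M/\gamma<1.61g/\kappa<\rho$.

### Modes

For real $\lambda$, call a nonzero $\psi\in\operatorname{dom}\mathcal D$ a *$(\rho,\lambda)$-mode* if
$$P_\rho(L-\lambda)\psi=0\qquad\text{and}\qquad\operatorname{Re}\langle\mathcal D\psi,(L-\lambda)\psi\rangle\le0 .$$
If $P\ge P_\rho$ is a window, every eigenvector of $L_P$ with eigenvalue $\lambda$ is such a mode, because $\mathcal D$ preserves $\operatorname{Ran}P$.

The virial identity
$$\operatorname{Re}\langle\mathcal D\psi,L\psi\rangle=\kappa\|\mathcal D\psi\|^2+\tfrac12\langle\psi,C\psi\rangle$$
shows that a mode of norm one satisfies
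$$\kappa\|\mathcal D\psi\|^2\le\tfrac12\|C\psi\|+|\lambda|\,\|\mathcal D\psi\|.\tag{4}$$

**Lemma 4.** *If there is no $(\rho,0)$-mode, then $L_P$ is invertible for every window $P\ge P_\rho$, and $n_+(L_P)-n_+(\mathcal D_P)$ does not depend on $P$.*

*Proof.* Invertibility follows from the observation above. Any two windows lie below a common one, so it suffices to compare windows $P'\ge P\ge P_\rho$. On $\operatorname{Ran}P'$ put
$$L(t)=L_{P'}+t\,\mathcal D(P'-P),\qquad t\ge0.$$
If $L(t)\psi=0$, then $P_\rho L\psi=0$ and $\langle\mathcal D\psi,L\psi\rangle=-t\|\mathcal D(P'-P)\psi\|^2\le0$. Hence $\psi=0$, and $n_+(L(t))$ is constant.

The Schur complement of the block $L_P$ in $L(t)$ is $t\mathcal D_{P'-P}$ plus a matrix independent of $t$. Since $\mathcal D_{P'-P}$ is invertible, taking $t$ large gives $n_+(L_{P'})=n_+(L_P)+n_+(\mathcal D_{P'-P})$. ∎

## 3. Proof of Theorem 3

We use the quadratic spline that [LS1] attributes to Haagerup:
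$$\phi(z)=\begin{cases}0,&z\le0,\\2z^2,&0\le z\le\frac12,\\1-2(1-z)^2,&\frac12\le z\le1,\\1,&z\ge1.\end{cases}$$
For $0<s\le\rho$ put $G_s(x)=\phi\big((\rho-|x|)/s\big)$. This function equals $1$ for $|x|\le\rho-s$ and vanishes for $|x|\ge\rho$. The next lemma uses the Fourier method of [BR, Theorem 3.2.32].

**Lemma 5.** *For $\psi\in\operatorname{dom}\mathcal D$,*
$$\|[H,G_s(\mathcal D)]\psi\|\le\frac8{\pi s}\,\sup_{t\in\mathbb R}\|Ce^{it\mathcal D}\psi\|.$$

*Proof.* Let $\tau(x)=(1-2|x|/s)_+$ and $c=\rho-s/2\ge s/2$. Then
$$G_s'(x)=\tfrac2s\big(\tau(x+c)-\tau(x-c)\big).$$
We have $\tau(x)=\int e^{itx}f(t)\,dt$, where the Fejér kernel $f$ is an even probability density. Therefore
$$G_s(x)=\int e^{itx}k(t)\,dt,\qquad k(t)=\frac{4\sin ct}{st}f(t).$$
The Fourier series of $|\sin ct|$ converges absolutely. It has constant term $2/\pi$, and its other terms are multiples of $\cos 2nct$ with $n\ge1$. Since $\int\cos(2nct)f(t)\,dt=\tau(2nc)=0$, we get $\int|tk(t)|\,dt=8/(\pi s)$.

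Differentiating $v\mapsto e^{i(t-v)\mathcal D}He^{-iv\mathcal D}\psi$ gives
$$(e^{it\mathcal D}H-He^{-it\mathcal D})\psi=i\int_0^te^{i(t-v)\mathcal D}Ce^{-iv\mathcal D}\psi\,dv.$$
Integrate against $k(t)$. As $k$ is even, the left side becomes $[G_s(\mathcal D),H]\psi$. ∎

**Lemma 6.** *Let $\sigma$ be a probability measure on $\mathbb R$ and let $b>0$. If $\int G_s^2\,d\sigma\le b^2/s^2$ for all $0<s\le\rho$, then*
$$\int|x|\,d\sigma\ge\rho-\frac{2b}I,\qquad\text{where}\quad I=\int_0^\infty\frac{\phi(z)^2}{z^2}\,dz=\frac{22}3-8\log2>1.78 .$$

*Proof.* Put $W(x)=\int_0^\rho G_s(x)^2\,ds+\rho\,G_\rho(x)^2$. Then
$$\int W\,d\sigma\le\int_0^\rho\min\{1,b^2/s^2\}\,ds+\rho\min\{1,b^2/\rho^2\}\le2b .$$
For $u=\rho-|x|>0$, the substitution $v=u/s$ gives $W(x)=u\,\Phi(u/\rho)$, where
$$\Phi(z)=\int_z^\infty\frac{\phi(v)^2}{v^2}\,dv+\frac{\phi(z)^2}z,\qquad\Phi'(z)=2\phi(z)\Big(\frac{\phi(z)}z\Big)'.$$
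The function $\phi(z)/z$ equals $2z$ on $(0,\frac12]$ and $4-2z-1/z$ on $[\frac12,1]$. It increases up to $z=1/\sqrt2$ and then decreases, so $\Phi$ does the same. Thus on $(0,1]$,
$$\Phi\ge\min\{\Phi(0+),\Phi(1)\}=\min\{I,2\}=I.$$
It follows that $W(x)\ge I(\rho-|x|)$ for all real $x$. Integrating proves the claim. ∎

**Proposition 7.** *Under the hypotheses of Theorem 3 there is no $(\rho,\lambda)$-mode with $|\lambda|\le\mu$.*

*Proof.* Let $\psi$ be such a mode with $\|\psi\|=1$, and let $\sigma$ be its spectral measure for $\mathcal D$. If $\|\mathcal D\psi\|>r_\mu$, then (3) and (4) give
$$\kappa\|\mathcal D\psi\|\le\frac M{2r_\mu}+\mu=\kappa r_\mu,$$
a contradiction. Hence $\|\mathcal D\psi\|\le r_\mu$. By (3), $\|Ce^{it\mathcal D}\psi\|\le M$ for all $t$.

Let $\xi=G_s(\mathcal D)\psi\in\operatorname{Ran}P_\rho$. Since $G_s^2$ is nonincreasing in $|x|$, Chebyshev's integral inequality gives
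$$\|\mathcal D\xi\|^2=\int x^2G_s^2\,d\sigma\le\int x^2\,d\sigma\int G_s^2\,d\sigma\le r_\mu^2\|\xi\|^2.$$
So $\|C\xi\|\le M\|\xi\|$, and
$$\|H\xi\|\,\|L\xi\|\ge\operatorname{Re}\langle H\xi,L\xi\rangle\ge\|H\xi\|^2-\tfrac12\kappa M\|\xi\|^2 .$$
Together with $\|H\xi\|\ge g\|\xi\|$, this yields $\|L\xi\|\ge\gamma\|\xi\|$.

On the other hand $G_s(\mathcal D)(L-\lambda)\psi=0$, so $(L-\lambda)\xi=[H,G_s(\mathcal D)]\psi$. Lemma 5 gives
$$(\gamma-\mu)\|G_s(\mathcal D)\psi\|\le\frac{8M}{\pi s}\qquad(0<s\le\rho).$$
Since $16/(\pi I)<3$, Lemma 6 now implies
$$r_\mu\ge\|\mathcal D\psi\|\ge\int|x|\,d\sigma\ge\rho-\frac{16}{\pi I}\,\frac M{\gamma-\mu}>\rho-\frac{3M}{\gamma-\mu}\ge r_\mu ,$$
a contradiction. ∎

Theorem 3 follows from Proposition 7 and Lemma 4.

## 4. Reaching the threshold $\kappa=2g^2/M$

The radius in Theorem 3 diverges as $\kappa\uparrow2g^2/M$, because $\gamma\to0$. We now show that a bounded radius nevertheless suffices. From here on assume (2), and put $S=\operatorname{sgn}H$.

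For an invertible self-adjoint operator $T$, we use the strongly convergent formula
$$\operatorname{sgn}T=\lim_{N\to\infty}\frac1\pi\int_{-N}^N(T-iy)^{-1}dy.\tag{5}$$
It gives the following standard estimate.

**Lemma 8.** *$S$ preserves $\operatorname{dom}\mathcal D$, and $\|\mathcal DS+S\mathcal D\|\le M/g$.*

*Proof.* The commutator $[\mathcal D,H^2]=CH-HC$ is bounded. Expand $(H^2+y^2)^{-1}$ in a Neumann series in $1-(H^2+y^2)/(\|H\|^2+y^2)$. The series of commutators with $\mathcal D$ also converges in norm. As $\mathcal D$ is closed, $(H^2+y^2)^{-1}$ preserves $\operatorname{dom}\mathcal D$, and hence so does $(H-iy)^{-1}$.

From $\mathcal D(H-iy)+(H+iy)\mathcal D=C$ we obtain, on $\operatorname{dom}\mathcal D$,
$$(H+iy)^{-1}\mathcal D+\mathcal D(H-iy)^{-1}=(H+iy)^{-1}C(H-iy)^{-1}.$$
The right side has norm at most $M/(g^2+y^2)$. Integrate, using (5) and the closedness of $\mathcal D$. ∎

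**Proposition 9.** *If $\kappa<2g^2/M$ and $\rho\ge15r$, there is no $(\rho,0)$-mode.*

*Proof.* Replace $\mathcal D$ by $\mathcal D/r$, and divide $H$ and $L$ by $\kappa r$. Note that $\kappa r<g$ and $\kappa r^2=M/2$. We may therefore assume
$$L=\mathcal D+H,\qquad \|H^{-1}\|<1,\qquad\|C\|\le2,\qquad\rho\ge15 .$$
Put $K=C+2$ and $J=\mathcal DS+S\mathcal D+2$. Then $0\le K\le4$, and $0\le J\le4$ by Lemma 8. In particular $K^2\le4K$ and $J^2\le4J$.

Let $\psi$ be a $(\rho,0)$-mode. By (4), $\|\mathcal D\psi\|\le\|\psi\|$. Define
$$G=\phi\big((15-|\mathcal D|)/4\big),\qquad Q=1-P_{11},\qquad B=[H,G].$$
Then $GP_{11}=P_{11}$ and $B^*=-B$. Lemma 5 gives $\|B\|\le4/\pi<1.3$. Put
$$\xi=G\psi,\qquad\xi'=S\xi,\qquad w=\mathcal D\xi+\xi',\qquad w'=\mathcal D\xi'+\xi=J\xi-Sw .$$
Since $GL\psi=0$, we have $L\xi=B\psi$. Also $\xi\ne0$, since otherwise $\|\mathcal D\psi\|\ge15\|\psi\|$.

**Step 1: an identity.** Expanding squares gives
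$$\|w\|^2=\|\mathcal D\xi\|^2-\|\xi\|^2+\langle\xi,J\xi\rangle,\tag{6}$$
$$\|L\xi\|^2=\|\mathcal D\xi\|^2-\|\xi\|^2+\langle\xi,(H^2-1)\xi\rangle+\langle\xi,K\xi\rangle .$$
Hence
$$\|L\xi\|^2+\langle\xi,J\xi\rangle=\|w\|^2+\langle\xi,(H^2-1)\xi\rangle+\langle\xi,K\xi\rangle.\tag{7}$$
All five terms are nonnegative, and $\langle\xi,(H^2-1)\xi\rangle>0$. *Normalize $\psi$ so that both sides of (7) equal $1$.* We will show that the left side is less than $1$.

Let $T=|H|-1\ge0$. Since $T^2\le H^2-1$, (7) gives
$$\|T\xi\|\le1,\qquad\|w\|\le1,\qquad\|w'\|\le\|J\xi\|+\|w\|\le3 .$$
Using $H\xi'=\xi+T\xi$ and $\mathcal D\xi'=w'-\xi$, we also get
$$\langle\xi',K\xi'\rangle=2\operatorname{Re}\langle\mathcal D\xi',\xi+T\xi\rangle+2\|\xi\|^2=\langle\xi,J\xi\rangle+2\operatorname{Re}\langle w',T\xi\rangle-2\langle\xi,T\xi\rangle\le7 .$$
So $\|K\xi'\|\le2\sqrt7<5.3$.

**Step 2: the tails.** Since $|\mathcal D|\ge11$ on $\operatorname{Ran}Q$, the definitions of $w$ and $w'$ give
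$$11\|Q\xi\|\le\|Q\xi'\|+1,\qquad11\|Q\xi'\|\le\|Q\xi\|+3 .$$
Therefore
$$\|Q\xi\|\le\tfrac{14}{120}<0.12,\qquad\|Q\xi'\|\le\tfrac{34}{120}<0.29 .$$
The operator $1-G^2\ge0$ is supported on $\operatorname{Ran}Q$, where $\mathcal D^2-1\ge120$. By the spectral theorem and (6),
$$120\big(\|Q\psi\|^2-\|Q\xi\|^2\big)\le\big(\|\mathcal D\psi\|^2-\|\psi\|^2\big)-\big(\|\mathcal D\xi\|^2-\|\xi\|^2\big)\le\langle\xi,J\xi\rangle\le1 .$$
Thus $\|Q\psi\|^2\le(14/120)^2+1/120$, and so $\|Q\psi\|<0.15$.

**Step 3: the coupling across the cutoff.** Let $Y=BP_{11}=(1-G)HP_{11}$. Then $Y=QY$ and $\|Y\|<1.3$. Since $(1-G)P_{11}=0$,
$$\mathcal DY+Y\mathcal D=(1-G)KP_{11}.$$
For $\eta\in\operatorname{dom}\mathcal D$ this implies
$$11\|Y\eta\|\le\|K\eta\|+4\|Q\eta\|+\|Y\mathcal D\eta\|.$$
By (7) and the Cauchy–Schwarz inequality, $\|K\xi\|+1.3\|w\|\le\sqrt{4+1.3^2}<2.4$. Taking $\eta=\xi$ and $\eta=\xi'$ gives
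$$11\|Y\xi\|\le\|Y\xi'\|+2.4+0.48\le\|Y\xi'\|+3,$$
$$11\|Y\xi'\|\le\|Y\xi\|+5.3+1.16+3.9\le\|Y\xi\|+11 .$$
Hence $\|Y\xi\|\le\frac{44}{120}<0.37$ and $\|Y\xi'\|\le\frac{124}{120}<1.04$.

**Step 4: the contradiction.** Since $P_{11}\psi=P_{11}\xi$, we have $L\xi=B\psi=Y\xi+BQ\psi$. Thus
$$\|L\xi\|\le0.37+1.3\cdot0.15<0.57 .$$
Next, $2\operatorname{Re}\langle\xi',L\xi\rangle=\langle\xi,(J+2T)\xi\rangle\ge\langle\xi,J\xi\rangle$. Moreover,
$$\langle\xi',L\xi\rangle=\langle Q\xi',L\xi\rangle+\langle P_{11}\xi',B\psi\rangle=\langle Q\xi',L\xi\rangle-\langle Y\xi',Q\psi\rangle .$$
Consequently
$$1=\|L\xi\|^2+\langle\xi,J\xi\rangle\le0.57^2+2\,(0.29\cdot0.57+1.04\cdot0.15)=0.9675,$$
a contradiction. ∎

## 5. Identification of the index

Let $R=(1+S)/2$. Let $E$ be any orthogonal projection with $1_{(0,\infty)}(\mathcal D)\le E\le1_{[0,\infty)}(\mathcal D)$.

**Proposition 10.** *Assume (2), $0<\kappa<2g^2/M$ and (1). Then $L_{P_\rho}$ is invertible, the map $R:\operatorname{Ran}E\to\operatorname{Ran}R$ is Fredholm, and*
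$$\operatorname{Ind}(R:\operatorname{Ran}E\to\operatorname{Ran}R)=\operatorname{rank}(EP_\rho)-n_+(L_{P_\rho}).\tag{8}$$

*Proof.* By Proposition 7 with $\mu=0$, or by Proposition 9, there is no $(\rho,0)$-mode. By Lemma 4, $L_{P_\rho}$ is invertible and the right side of (8) does not change when $\rho$ increases. It therefore suffices to prove (8) for large $\rho$.

We first use the argument of the Lyapunov inertia theorem (cf. [OS]). The operator $L$ is self-adjoint with compact resolvent. By Lemma 8,
$$SL+LS=2|H|+\kappa(S\mathcal D+\mathcal DS)\ge2\gamma>0 .$$
In particular $|L|\ge\gamma$. Put $F=1_{(0,\infty)}(L)$.

If $\eta$ is a finite sum of eigenvectors of $L$ with positive eigenvalues, then $t\mapsto\langle e^{-tL}\eta,Se^{-tL}\eta\rangle$ is nonincreasing and tends to $0$. Hence $FSF\ge0$. In the same way $F^\perp SF^\perp\le0$. Therefore
$$(F-R)^2=F(1-R)F+F^\perp RF^\perp\le\tfrac12 .\tag{9}$$

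Now put $L^{(\rho)}=\kappa\mathcal D+P_\rho HP_\rho$ and $F_\rho=1_{(0,\infty)}(L^{(\rho)})$. The difference $L^{(\rho)}-L$ has norm at most $2\|H\|$ and tends strongly to $0$. Since $L^{-1}$ is compact,
$$\delta_\rho:=\|(L^{(\rho)}-L)L^{-1}\|\to0.$$
Once $\delta_\rho\le\frac12$, the operator $L^{(\rho)}$ is invertible, and the resolvent identity gives, for real $y$,
$$\|(L^{(\rho)}-iy)^{-1}-(L-iy)^{-1}\|\le\frac2{\sqrt{\gamma^2+y^2}}\,\min\Big\{\delta_\rho,\frac{2\|H\|}{\sqrt{\gamma^2+y^2}}\Big\}.$$
By (5) and dominated convergence, $\|F_\rho-F\|\to0$.

With (9) we conclude that $\|F_\rho-R\|<1$ for large $\rho$. Hence $R:\operatorname{Ran}F_\rho\to\operatorname{Ran}R$ is an isomorphism. The subspace $\operatorname{Ran}1_{(\rho,\infty)}(\mathcal D)$ has codimension $n_+(L_{P_\rho})$ in $\operatorname{Ran}F_\rho$ and codimension $\operatorname{rank}(EP_\rho)$ in $\operatorname{Ran}E$. This gives (8). ∎

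We also use the following standard fact [BJ]. If $D$ is self-adjoint with compact resolvent, then a bounded operator that preserves $\operatorname{dom}D$ and has bounded commutator with $D$ commutes with $1_{[0,\infty)}(D)$ modulo compact operators. The same then holds for every element of the $C^*$-algebra it generates.

**Proof of Theorem 1.** If $\kappa\le4g^2/(3M)$, then $\gamma\ge g/3$, so $3M/\gamma\le9M/g$. Otherwise $14r<14\sqrt{3/8}\,M/g<9M/g$. In both cases $\rho\ge r+9M/g$ implies (1).

Assume (1). Take $E=\Pi\oplus\Pi^\perp$. Then $\operatorname{rank}(EP_\rho)=\frac12\operatorname{rank}P_\rho$, so the right side of (8) is $-\frac12\operatorname{Sig}L_{\kappa,\rho}$.

With $U=A|A|^{-1}$ we have
$$R(u,v)=\tfrac12\big(u+Uv,\ U^*(u+Uv)\big).$$
So the left side of (8) is the index of the block triangular operator $\Pi+U\Pi^\perp$. Since $U$ is unitary and $[\Pi,U]$ is compact, this index is
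$$\operatorname{Ind}(\Pi+\Pi^\perp U\Pi^\perp)=-\operatorname{Ind}(\Pi U\Pi+\Pi^\perp)=-\operatorname{Ind}(\Pi A\Pi+\Pi^\perp).$$
The last equality uses the homotopy $A|A|^{-t}$, $0\le t\le1$. ∎

**Proof of Theorem 1′.** Put $k_+=\dim\ker D_0$ and $k_-=\dim\ker D_0^*$, and take $E=1_{(0,\infty)}(D)$. The spectrum of $D$ is symmetric, so the right side of (8) is
$$-\tfrac12\operatorname{Sig}L^{\rm ev}_{\kappa,\rho}-\tfrac12(k_++k_-).$$

Here $R=p_+\oplus p_-^\perp$ and $\operatorname{Ran}E=\{(u,Vu):u\perp\ker D_0\}$. The map $u\mapsto(p_+u,\,p_-^\perp Vu)$ is block triangular, and $Vp_+-p_-V$ is compact. So this map has index
$$\operatorname{Ind}(p_-^\perp Vp_+^\perp)=k_+-k_--\operatorname{Ind}(p_-Vp_+).$$
Restricting it to $(\ker D_0)^\perp$ lowers the index by $k_+$. The left side of (8) is therefore $-k_--\operatorname{Ind}(p_-Vp_+)$. Since $\operatorname{Ind}D_0=k_+-k_-$, the claim follows. ∎

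## 6. Proof of Theorem 2

Replacing $(A,D,\kappa,\rho)$ by $(A/g,\ gD/M,\ \kappa M/g^2,\ g\rho/M)$ only divides the localizer by $g$. So we may assume $g=M=1$.

### The cases $\rho<1$ and $\kappa\ge2$

We use a shift, as in [LS1]. Let $(e_x)_{x\in\frac12\mathbb Z}$ be an orthonormal basis, and put $De_x=xe_x$ and $Ae_x=e_{x+1}$. Then $g=M=1$ and the index is $-2$. So $(*)$ would require signature $-4$.

The untruncated localizer is the direct sum of the blocks
$$\begin{pmatrix}\kappa x&1\\1&\kappa(1-x)\end{pmatrix}\qquad\text{on }\operatorname{span}\{(e_x,0),(0,e_{x-1})\}.$$
If $\rho<1$, then $(e_0,0)\in\ker L_{\kappa,\rho}$, and $(*)$ fails.

If $\rho\ge1$, the truncation cuts exactly four blocks, and each leaves one negative diagonal entry. The complete blocks have positive trace, hence nonnegative signature. The block with $x=\frac12$ is complete and has eigenvalues $\kappa/2\pm1$. So for $\kappa\ge2$ the matrix $L_{\kappa,\rho}$ is singular or has signature at least $-2$.

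### The case $1\le\rho<(2\kappa)^{-1/2}+\frac18$

Put $m=\rho-\frac16$. Since
$$\kappa m\big(2m+\tfrac16\big)\le2\kappa\big(m+\tfrac1{24}\big)^2=2\kappa\big(\rho-\tfrac18\big)^2<1,$$
we can choose $t$ with
$$\kappa m<t<\frac1{2m+\frac16}\le\frac6{11}.$$
For small $\varepsilon>0$ define, on $\mathbb C^4$,
$$d=\operatorname{diag}\big(\rho,\ \rho-\tfrac13,\ \rho+\varepsilon,\ \rho+\tfrac1{24}\big),\qquad a=\begin{pmatrix}0&b^*\\b&0\end{pmatrix},\qquad b=\begin{pmatrix}\varepsilon^{-1/2}&0\\72/5&-8/5\end{pmatrix}.$$
Let $u=(1,1,0,0)^T/\sqrt2$ and $u'=(1,-1,0,0)^T/\sqrt2$, so that $du=mu+\frac16u'$. On $\mathbb C^8$ put
$$D=\begin{pmatrix}d&0\\0&-d\end{pmatrix},\qquad A=\begin{pmatrix}a&t\,uu^*\\0&a\end{pmatrix}.$$

*The gap.* As $\varepsilon\to0$, $b^{-1}\to\operatorname{diag}(0,-5/8)$. Since $\frac85-t>1$, for small $\varepsilon$ the matrix $A$ is invertible with $\|A^{-1}\|<1$.

*The commutator.* We have
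$$[d,a]=\begin{pmatrix}0&-c^*\\c&0\end{pmatrix},\qquad c=\begin{pmatrix}\varepsilon^{1/2}&0\\3/5&-3/5\end{pmatrix}.$$
Its limit as $\varepsilon\to0$ is skew-adjoint, annihilates $u$, and has norm $3\sqrt2/5$. The diagonal blocks of $[D,A]$ are $\pm[d,a]$. Its only other nonzero block is
$$2mt\,uu^*+\tfrac t6\,(u'u^*+uu'^*).$$
In the limit, the diagonal blocks and the term $2mt\,uu^*$ act on mutually orthogonal subspaces. Hence
$$\lim_{\varepsilon\to0}\|[D,A]\|\le\max\Big\{\frac{3\sqrt2}5,\ 2mt\Big\}+\frac t6<1 .$$

*The signature.* The truncation keeps the first two coordinates of each copy of $\mathbb C^4$, and $a$ compresses to zero there. With $d_0=\operatorname{diag}(\rho,\rho-\frac13)>0$,
$$L_{\kappa,\rho}\cong\begin{pmatrix}\kappa d_0&t\,uu^*\\t\,uu^*&\kappa d_0\end{pmatrix}\oplus(-\kappa d_0)\oplus(-\kappa d_0).$$
The quadratic form of the first summand at $(u,-u)$ is $2(\kappa m-t)<0$. So at least five of the eight eigenvalues are negative.

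*Embedding in the lattice.* Fix a small $\varepsilon$. The bounds $\|A^{-1}\|<1$ and $\|[D,A]\|<1$, and the five negative eigenvalues, persist under small changes of the eigenvalues of $D$, provided the same four stay in $[-\rho,\rho]$. We may thus take the eight eigenvalues to be distinct points of $\frac1n\mathbb Z$ for some positive integer $n$.

Extend $D$ to the position operator on $\ell^2(\frac1n\mathbb Z)$. Choose two unused sites $x$ and $x+1$ outside $[-\rho,\rho]$ and let $A$ exchange them. Let $A$ be the identity on all remaining sites. Now $g=M=1$ exactly. The index is $0$, because $A-1$ has finite rank.

Each added site $y\in[-\rho,\rho]$ contributes the block $\begin{pmatrix}\kappa y&1\\1&-\kappa y\end{pmatrix}$, which has one eigenvalue of each sign. So more than half of the eigenvalues of $L_{\kappa,\rho}$ are negative, and $(*)$ fails. ∎
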